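\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\textbf{Fakeons, Asymptotic Freedom And\\[8pt] The Correspondence Principle}}

\vskip1cm
\textbf{Abstract}
\end{center}

Unitarity, locality and proper renormalizability select an essentially unique theory of quantum gravity, which contains a purely virtual particle (fakeon) of spin 2. That theory does not stay weakly coupled at high energies, because the absence of tachyons makes one of its couplings grow. We show that total asymptotic freedom can be added to the three requirements, without changing the gravitational action, the gauge group or the physical spectrum. In pure gravity it is enough to include $n$ anticommuting scalar fakeons, which bring no new dimensionless parameter. Every tachyon-free one-loop trajectory is asymptotically free if $6\leqslant n\leqslant 398$, and none is otherwise. We then prove that every renormalizable theory of scalars, spinors and gauge fields coupled to gravity can be completed by finitely many fakeons, so that all the interactions vanish in the ultraviolet for an open set of initial conditions. The completions are closed under renormalization, perturbatively unitary and free of tachyons, and their asymptotic freedom persists at every loop order. For the standard model we give an explicit completion, whose one-loop domain of asymptotic freedom contains the measured couplings.

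\newpage

\section{Introduction}

A principle that selects quantum field theories is meant to guide us at distances that experiments cannot reach. If the theories it selects are defined perturbatively, it can do so only as long as their couplings remain small. It is therefore natural to ask whether the selected theories are asymptotically free.

In ref.~\cite{corr} Anselmi formulates a correspondence principle made of unitarity, locality and proper renormalizability. The last condition means that the gauge couplings, gravitational ones included, are dimensionless by power counting, and that no parameter has negative dimension. In four dimensions the principle leads to the action quadratic in the curvature \cite{stelle}, with its massive spin-2 mode quantized as a fakeon \cite{LWgrav,fakeons}. The matter sector is left almost arbitrary.

This solution has a weak point. The coupling $f_2$ of the Weyl-squared term is asymptotically free, but the coupling $f_0$ of the $R^2$ term is so only if the scalar mode is a tachyon \cite{beta,agravity}, and the fakeon prescription does not apply to tachyons. No choice of ordinary matter helps \cite{infinite}. The standard model adds a second problem, the Landau pole of the hypercharge.

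Here we remove both problems, for every matter sector. We add massive fakeons with reversed statistics, that is to say, anticommuting scalars and commuting spinors. Symmetries control their interactions to all orders, so we can follow the flow of \emph{all} the dimensionless couplings required by renormalization. The main result is theorem~\ref{general}: any renormalizable matter sector admits a fakeon completion that is unitary, free of tachyons and totally asymptotically free, with no tuning of the dimensionless couplings.

The closest earlier work is due to Piva \cite{piva}, who proposed to make quantum gravity asymptotically free by means of extra fakeons. He computed the contributions of higher-spin multiplets to the beta functions of $f_0$ and $f_2$ and found field contents that give the desired behavior. His solutions need bosonic multiplets, which have self-interactions. As he points out, the running of those couplings is needed for a complete analysis, and it is not included there. More recently, Buccio, Chicconi, Parente and Zanusso \cite{weyl} found that four-derivative scalars can give an ultraviolet attractive fixed point in a different theory, Weyl gauged gravity, leaving unitarity aside. We share with these two papers the idea of a negative matter contribution to the $R^2$ divergence.

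Among the other approaches, Salvio and Strumia \cite{infinite} let $f_0$ grow to infinity, which requires going through strong coupling. Ref.~\cite{physrun} obtains asymptotic freedom without tachyons from a different definition of running, which was later found to depend on the gauge \cite{gaugedep}. We use the standard beta functions of minimal subtraction. In flat space, totally asymptotically free extensions of the standard model are known \cite{taf}, but they enlarge the gauge group and the physical spectrum.

The fact that reversed statistics amounts to a negative number of flavors is old \cite{PV}. Anticommuting scalars are studied, for example, in ref.~\cite{leclair}, and the formal asymptotic freedom of QED with commuting spinors is noted in ref.~\cite{azam}. Fakeons were used to make sense of Pauli-Villars fields of finite mass in ref.~\cite{physPV}. What is new here, as far as we know, is a unitary, tachyon-free theory of quantum gravity that is shown to be asymptotically free in a set of couplings closed under renormalization, together with the extension to arbitrary matter.

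Section~\ref{beta} collects the beta functions. Section~\ref{fake} introduces the new fakeons and establishes renormalizability and unitarity. Sections~\ref{pure}, \ref{matter} and \ref{SM} treat pure gravity, arbitrary matter and the standard model. Section~\ref{ordinary} shows that gravity alone can also be made asymptotically free with ordinary statistics. Section~\ref{principle} returns to the correspondence principle, and section~\ref{concl} concludes.

\section{Quantum gravity and its beta functions}
\label{beta}

Up to topological terms, the local (``interim'') action of ref.~\cite{corr} can be written as
\begin{equation}
S_{\rm QG}=\int\sqrt{-g}\left[\frac{R^2}{6f_0^2}+\frac{\frac13R^2-R_{\mu\nu}R^{\mu\nu}}{f_2^2}-\frac{\bar M_{\rm Pl}^2}{2}R-\Lambda+\mathcal L_{\mathfrak m}\right].
\label{SQG}
\end{equation}
The massive modes of spin 0 and 2 have squared masses $f_0^2\bar M_{\rm Pl}^2/2$ and $f_2^2\bar M_{\rm Pl}^2/2$, so the no-tachyon condition is
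\begin{equation}
f_0^2>0,\qquad f_2^2>0.
\label{notach}
\end{equation}
By a \emph{matter sector} we mean an anomaly-free theory with a compact gauge group $G$, Weyl fermions $\psi$ and real scalars $\varphi_a$:
\begin{equation}
\mathcal L_{\mathfrak m}=-\frac14F^2+\frac12(D\varphi)^2+i\bar\psi\bar\sigma^\mu D_\mu\psi-\frac12\xi_{ab}\varphi_a\varphi_bR-\frac12\left(\varphi_a\psi Y^a\psi+{\rm h.c.}\right)-V+\cdots.
\end{equation}
Here $V=\lambda_{abcd}\varphi_a\varphi_b\varphi_c\varphi_d/4!$ and the dots are terms of lower dimension. We define
\[
t=\frac{\ln(\mu/\mu_0)}{(4\pi)^2},\qquad x=\frac{f_0^2}{f_2^2},\qquad Z=1+6\xi,\qquad \gamma_{ab}={\rm Re}\Tr(Y^{a\dagger}Y^b).
\]
We denote the positive matrix of the squared gauge couplings by $\cG$, and derivatives with respect to $t$ by dots.

The one-loop equations are given in ref.~\cite{agravity}, formulas (21), (23) and (31)--(34). In matrix notation they read
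\begin{align}
\frac{\dd f_2^{-2}}{\dd t}&=B\equiv\frac{133}{10}+\frac{N_v}{5}+\frac{N_w}{20}+\frac{N_s}{60},\qquad\qquad \frac{\dd\cG^{-1}}{\dd t}=b,
\label{bf2}\\
\frac{\dd f_0^2}{\dd t}&=\frac53f_2^4+5f_2^2f_0^2+\frac{10+\Tr Z^2}{12}f_0^4,
\label{bf0}\\
\dot Y^a&=\frac12\left(Y^bY^{b\dagger}Y^a+Y^aY^{b\dagger}Y^b\right)+2Y^bY^{a\dagger}Y^b+\gamma_{ab}Y^b\notag\\
&\quad-3\{C_F,Y^a\}+\frac{15}{8}f_2^2Y^a,
\label{bY}\\
\dot V&=\frac12V_{ab}V_{ab}+\varphi_a(\gamma-3C_S)_{ab}V_b-\Tr(\mathcal M^\dagger\mathcal M)^2+\frac32\Tr\mathcal M_v^4+5f_2^2V\notag\\
&\quad+\frac{f_0^2}{12}(Z\varphi)_a(Z\varphi)_bV_{ab}+\frac58f_2^4(\varphi\xi\varphi)^2+\frac18f_0^4(\varphi\xi Z\varphi)^2,
\label{bV}\\
\dot Z&=\lambda\cdot Z+\{\gamma-3C_S,Z\}+\frac{f_0^2}{6}Z(Z-1)(Z+3)-\frac{5f_2^2}{3x}(Z-1).
\label{bZ}
\end{align}
The numbers $N_v$, $N_w$ and $N_s$ count vectors, Weyl fermions and real scalars. The subscripts of $V$ denote derivatives, $(\lambda\cdot Z)_{ab}=\lambda_{abcd}Z_{cd}$, $\mathcal M=\varphi_aY^a$, and $\mathcal M_v^2$ is the field-dependent squared mass matrix of the vectors. The Casimir matrices $C_F$ and $C_S$, as well as $\mathcal M_v^2$, are linear in $\cG$. Finally, $b$ is the usual constant matrix of flat space. A Dirac fermion with generators $T^A$ contributes $-(8/3)\Tr(T^AT^B)$ to it.

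After rescaling the metric fluctuation by $f_2$, the Feynman rules are polynomial in $f_2$, $x$, $1/x$, $\xi$ and the gauge, Yukawa and quartic couplings. Accordingly, we call a trajectory \emph{totally asymptotically free} if
\begin{itemize}
\item it exists and satisfies (\ref{notach}) for every $t\geqslant0$;
\item $f_0$, $f_2$ and all the gauge, Yukawa and quartic couplings tend to zero for $t\to\infty$;
\item $\xi$, $x$ and $1/x$ stay bounded.
\end{itemize}
In minimal subtraction the dimensionful parameters do not affect this flow. We choose them so that the free propagators have no tachyonic poles at the reference scale $\mu_0$.

If $Z$ is real and symmetric, as it is for physical scalars, the right-hand side of (\ref{bf0}) is positive in the region (\ref{notach}). This is the known obstruction \cite{infinite}.

\section{Fakeons with reversed statistics}
\label{fake}

We use three published results.

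(A) The theory (\ref{SQG}) is renormalizable. Up to canonical transformations of fields and sources, its counterterms are local, gauge invariant, of dimension at most four and polynomial in the dimensionful parameters \cite{stelle,brst}.

(B) The fakeon prescription acts on each diagram separately and does not change the counterterms \cite{fakeons}.

(C) Let the Lagrangian be local and Hermitian, with no tachyons. Quantize a set of massive modes as fakeons, including all those that have negative residues or complex masses. Then the optical theorem holds, order by order around flat space, in the space of physical states that contain no fakeons \cite{fakeons,diagrammar}.

We add up to four types of massive fields to (\ref{SQG}), and quantize all of them as fakeons:
\begin{center}
\begin{tabular}{clll}
field & type & representation of $G$ & copies\\ \hline
$\theta$ & anticommuting complex scalar & singlet & $n$\\
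$(\Psi,\Xi)$ & commuting Dirac spinors & (that of $\varphi$, singlet) & $K$\\
$\Omega$ & commuting Dirac spinor & any faithful one & $K'$\\
$\nu$ & ordinary Dirac spinor & singlet & $K''$
\end{tabular}
\end{center}
Their Lagrangian, with the sums over the copies understood, is
\begin{equation}
\mathcal L_{\rm f}=\nabla_\mu\theta^\dagger\nabla^\mu\theta-m_\theta^2\theta^\dagger\theta+\!\!\sum_{\eta=\Psi,\Xi,\Omega,\nu}\!\! i\bar\eta\gamma^\mu D_\mu\eta-\left(y_{ia}\varphi_a\bar\Xi_R\Psi_{iL}+{\rm h.c.}\right)+\mathcal L_{\rm mass}.
\label{Lf}
\end{equation}
Here $y$ is a general complex gauge-invariant tensor, common to the $K$ copies. The term $\mathcal L_{\rm mass}$ is the general gauge- and flavor-invariant Dirac mass term, taken to be nonsingular in the vacuum. The spinors are vectorlike, so they do not affect the cancellation of anomalies.

Several terms allowed by power counting are missing from (\ref{Lf}), such as $R\theta^\dagger\theta$, $(\theta^\dagger\theta)^2$ and $\varphi^2\theta^\dagger\theta$. It is essential that they are never generated.

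\begin{lemma}
\label{closure}
The theory (\ref{SQG}) plus (\ref{Lf}) is closed under renormalization to all orders. It is unitary in the sense of (C), with the same physical states as (\ref{SQG}). Its beta functions are those of the theory with ordinary statistics, evaluated at $(n,K,K')\to(-n,-K,-K')$.
\end{lemma}

\begin{proof}
Consider first the same Lagrangian with ordinary statistics, to which (A), (B) and (C) apply.

At $m_\theta=0$ the gauge-fixed action is invariant under $U(n)$ and under constant shifts of $\theta$. Dimensional regularization preserves both. Thus, the counterterms that do not depend on $m_\theta$ contain $\theta$ only through $\nabla\theta$, which has dimension 2. The only possibility is the kinetic term. The other counterterms are $m_\theta^2$ times operators of dimension at most 2, and the only $U(n)$ invariant of this type that contains $\theta$ is $\theta^\dagger\theta$.

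The counterterms of dimension four that contain the new spinors do not depend on the masses. Hence they respect the chiral flavor symmetries of the massless Feynman rules. These rotate the copies of each chiral component independently, except that $\Psi_L$ and $\Xi_R$ rotate together. They allow only the kinetic terms and the Yukawa vertex of (\ref{Lf}). The spinor counterterms of lower dimension are contained in $\mathcal L_{\rm mass}$. This proves closure. In particular, no counterterm has more than two legs of the new fields.

Now reverse the statistics of $\theta$, $\Psi$, $\Xi$ and $\Omega$. Since the action is bilinear in these fields, their propagators form open lines and closed loops. The open lines are unchanged, up to an overall sign due to the ordering of the external legs. Each closed loop carries one factor $n$, $K$ or $K'$ and changes sign. So every diagram and every counterterm is obtained by reversing the signs of $n$, $K$ and $K'$. At a given order, the cancellation of divergences and the Slavnov-Taylor identities are polynomial identities in these numbers. They hold for all positive integers, hence for all values.

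The same argument gives unitarity. The physical states contain no quanta of the new fields, so the sum over intermediate states in $-i(T-T^\dagger)=T^\dagger T$ does not depend on $n$, $K$ and $K'$. By (B), both sides are polynomials in these numbers at each order. By (C), they agree on the positive integers. Therefore they agree on the negative ones.
\end{proof}

There is no conflict with the spin-statistics theorem, because the new fields create no physical states. Moreover, their field equations are linear and homogeneous, so the classical fakeon projection sets them to zero. The classicized action is the same as in ref.~\cite{corr}.

The fields $\theta$ count as $-2n$ real scalars with $Z=1$. From now on, until section~\ref{ordinary}, $Z$ refers to the scalars $\varphi$ only. Equations (\ref{bf2}) and (\ref{bf0}) give
\begin{equation}
\dot x=f_2^2\left[\frac53+(5+B)x-\left(c-\frac{\Tr Z^2}{12}\right)x^2\right],\qquad c\equiv\frac{n-5}{6}.
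\label{bx}
\end{equation}

\section{Pure gravity}
\label{pure}

Take $\mathcal L_{\mathfrak m}=0$ and keep only the fields $\theta$. By lemma~\ref{closure}, the dimensionless couplings are just $f_0$ and $f_2$. We have $B=(399-n)/30$.

\begin{theorem}
\label{puregrav}
If $6\leqslant n\leqslant398$, every one-loop trajectory that starts in the region (\ref{notach}) is totally asymptotically free, with
\begin{equation}
f_2^2\sim\frac{1}{Bt},\qquad \frac{f_0^2}{f_2^2}\to x_*=\frac{5+B+\sqrt{(5+B)^2+20c/3}}{2c}.
\end{equation}
For the other values of $n$, no trajectory is.
\end{theorem}

\begin{proof}
If $n\geqslant399$, then $B\leqslant0$ and $f_2^2$ does not decrease. If $n\leqslant5$, then $c\leqslant 0$ and $f_0^2$ increases. In the remaining cases $B>0$ and $c>0$. Then $f_2^{-2}(t)=f_2^{-2}(0)+Bt$, so $\int^\infty f_2^2\,\dd t=\infty$. The polynomial $5/3+(5+B)x-cx^2$ is positive for $0\leqslant x<x_*$ and negative for $x>x_*$. By (\ref{bx}), $x$ tends monotonically to $x_*$ from any positive initial value.
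\end{proof}

The minimal theory has $n=6$ and $x_*\simeq108.7$. Its only new parameter is the mass $m_\theta$.

Inflationary cosmology requires the mass of the spin-2 fakeon to exceed a quarter of the scalar mass \cite{ABP}, that is, $x<16$. At $x=16$ the bracket of (\ref{bx}) equals $(2539-216n)/5$. Thus, the flow towards the ultraviolet preserves this bound precisely for $n\geqslant12$.

\section{Arbitrary matter}
\label{matter}

In the presence of matter, reversing the signs of a few coefficients is not enough. The Yukawa and quartic couplings of the physical fields can blow up by themselves, and the nonminimal couplings feed back into (\ref{bx}). We control all of them by means of the large negative anomalous dimension that $\Psi$ and $\Xi$ give to the scalars. Below, $\|\cdot\|$ is the Euclidean norm of the components of a tensor, and $\|V\|=\|\lambda\|$.

\begin{theorem}
\label{general}
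Fix the field content of a matter sector and a number $z\geqslant2$. There exist $n$, $K$, $K'$ and $K''$ such that the theory (\ref{SQG}) plus (\ref{Lf}) has the following properties.

(a) At one loop, it is totally asymptotically free on a nonempty open set of the space of all its dimensionless couplings.

(b) Assign any values to the couplings of (\ref{SQG}), subject only to $f_2^2>0$, $\|Z\|<z$ and $1/z<x<z$. Then $y$ can be chosen so that the resulting point belongs to that set.

(c) Along these trajectories the quartic potential $V$ is positive definite for large $t$.

(d) Statements (a) and (c) also hold for the beta functions truncated at any finite loop order. So does (b), if the assigned gravitational, gauge, Yukawa and quartic couplings are small enough.
\end{theorem}

Let $N$ be the number of scalars $\varphi_a$. We may assume $N\geqslant1$, since otherwise we can first add a neutral massive scalar and quantize it as a fakeon. The proof consists of building a region that the flow cannot leave.

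\subsection{The Yukawa sector}

Write $J=y^\dagger y=S+iA$, with $S$ real symmetric and $A$ real antisymmetric. Since $S\pm iA\geqslant0$, the operator norm of $A$ does not exceed that of $S$. Let $P_{ab}={\rm Re}\Tr(Y^{a\dagger}Y^b)$, where $Y$ now refers to the original fermions only.

In Weyl notation, each copy of $(\Psi_L,\Xi_R)$ has a Yukawa matrix whose off-diagonal blocks are the column $y_{\cdot a}$ and its transpose. With ordinary statistics it would contribute $2S$ to $\gamma$ and $2(\varphi S\varphi)^2$ to $\Tr(\mathcal M^\dagger\mathcal M)^2$. Lemma~\ref{closure} and equation (\ref{bY}) then give
\begin{equation}
\gamma=P-2KS,\qquad \dot y=y\left[\frac12J+\frac12\Tr J+2J^T+\gamma-3C_S+\frac{15}{8}f_2^2\right].
\end{equation}
The real part of the equation for $J$ is
\begin{equation}
\dot S=\{\gamma-3C_S,S\}+\frac{15}{4}f_2^2S+Q,\qquad Q=5S^2+3A^2+S\Tr S.
\label{bS}
\end{equation}
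Define
\[
s=\frac{\Tr S}{N},\qquad \Delta=\frac Ss-1,\qquad \rho=\Tr(S^{-1}P).
\]
The quantity $s$ sets the overall size of the couplings, the traceless matrix $\Delta$ measures the anisotropy of $S$, and $\rho$ compares the physical Yukawa couplings with the new ones.

\subsection{The invariant region}

Let $\mathcal R$ be the region where $s>0$ and
\begin{equation}
\begin{gathered}
\|\Delta\|\leqslant\frac1{10},\qquad \rho\leqslant\varepsilon,\qquad \|V\|\leqslant\ell s,\qquad \|Z\|\leqslant z,\\
\Tr\cG\leqslant\varepsilon s,\qquad 0<f_2^2\leqslant\varepsilon s,\qquad \frac1z\leqslant x\leqslant z.
\end{gathered}
\label{region}
\end{equation}
The constant $\ell$ depends only on $N$. It is chosen so that $2\|(\varphi S\varphi)^2\|\leqslant\ell s^2$ whenever $\|\Delta\|\leqslant1/10$. We are going to fix $\varepsilon\leqslant1$ first, then $K$, then $K'$, and finally $n$ and $K''$.

In this subsection the constants implied by $O(\cdot)$ depend only on $z$ and the original field content. They do \emph{not} depend on $\varepsilon$, $K$, $K'$, $K''$ or $n$. This is possible because $K'$, $K''$ and $n$ do not appear in the one-loop equations of $y$, $Y$, $V$ and $Z$, and we display all the terms that contain $K$.

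In $\mathcal R$ the eigenvalues of $S$ lie between $0.9s$ and $1.1s$, so $\Tr P\leqslant1.1s\rho$. We show that, whenever one of the bounds (\ref{region}) is saturated, the flow points strictly inwards.

\paragraph{Physical Yukawa couplings}
Equations (\ref{bY}) and (\ref{bS}) give
\[
\dot P=\{\gamma,P\}+O(\varepsilon s)\Tr P,\qquad \dot S=\{\gamma,S\}+Q+O(\varepsilon s^2).
\]
The terms with $\gamma$, which are the only ones that contain $K$, cancel exactly in $\dot\rho$:
\[
\dot\rho=\Tr(S^{-1}\dot P)-\Tr(S^{-1}\dot SS^{-1}P)=-\Tr(QS^{-1}PS^{-1})+O(\varepsilon s)\rho.
\]
We have $Q\geqslant(5\cdot0.81-3\cdot1.21+0.9)s^2=1.32s^2$. Moreover, $P\geqslant0$ and $\Tr(S^{-2}P)\geqslant\rho/(1.1s)$. Hence $\dot\rho\leqslant[-1.2+O(\varepsilon)]s\rho$. We fix $\varepsilon$ so that $\dot\rho\leqslant-s\rho$.

\paragraph{Size and anisotropy}
Equation (\ref{bS}) also gives $\dot S=-4KS^2+O(s^2)$, whence
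\begin{equation}
\dot s=-4Ks^2\left(1+\frac{\|\Delta\|^2}{N}\right)+O(s^2),\qquad
\dot\Delta=-4Ks(1+\Delta)\left(\Delta-\frac{\|\Delta\|^2}{N}\right)+O(s).
\label{bs}
\end{equation}
For $K$ large,
\begin{equation}
-5Ks^2\leqslant\dot s\leqslant-3Ks^2.
\label{sbound}
\end{equation}
Using $\Tr\Delta=0$ and $|\Tr\Delta^3|\leqslant\|\Delta\|^3$, the trace of $\Delta(1+\Delta)(\Delta-\|\Delta\|^2/N)$ is at least $0.89\|\Delta\|^2$. Thus,
\begin{equation}
\frac{\dd\|\Delta\|}{\dd t}\leqslant-3Ks\|\Delta\|+O(s),
\label{Dbound}
\end{equation}
which is negative at $\|\Delta\|=1/10$ for $K$ large.

\paragraph{Quartic and nonminimal couplings}
Equations (\ref{bV}) and (\ref{bZ}) become
\begin{equation}
\dot V=-2K(S\varphi)_aV_a+2K(\varphi S\varphi)^2+O(s^2),\qquad \dot Z=-2K\{S,Z\}+O(s).
\label{VZ}
\end{equation}
The linear map $V\mapsto(S\varphi)_aV_a$ is symmetric. Its eigenvalues are sums of four eigenvalues of $S$, so they are at least $3.6s$. At $\|V\|=\ell s$, the definition of $\ell$ and (\ref{sbound}) give
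\[
\frac{\dd}{\dd t}\ln\frac{\|V\|}{s}\leqslant(-7.2+1+5)Ks+O(s).
\]
At $\|Z\|=z$ we similarly get $\dd\ln\|Z\|/\dd t\leqslant-3.6Ks+O(s)$. Both expressions are negative for $K$ large. We now fix $K$, large enough for these estimates and for the positivity argument of the next subsection.

\paragraph{Gauge couplings}
Each copy of $\Omega$ adds a positive definite matrix to $b$. We choose $K'$ so that the smallest eigenvalue $b_{\min}$ of $b$ exceeds $5K\dim G/\varepsilon$. Since
\[
\frac{\dd\Tr\cG}{\dd t}=-\Tr(\cG b\,\cG)\leqslant-\frac{b_{\min}}{\dim G}(\Tr\cG)^2,
\]
the ratio $\Tr\cG/s$ decreases when it equals $\varepsilon$. This step is omitted if there are no gauge fields.

\paragraph{Gravitational couplings}
Take an integer $B_1$ larger than $5K/\varepsilon$, than $7+z^2/6$ and than the value of $B$ in the original theory. Set $n=6B_1+5$, so that $c=B_1$. The fields with reversed statistics lower $B$, while each $\nu$ raises it by $1/10$. So we can choose $K''$ such that $B_1\leqslant B\leqslant B_1+1$.

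At $f_2^2=\varepsilon s$ we have $\dd\ln(f_2^2/s)/\dd t\leqslant(5K-B\varepsilon)s<0$. At $x=1/z\leqslant1/2$ the bracket of (\ref{bx}) exceeds $x(B-c/2)>0$. At $x=z\geqslant2$ it is at most
\[
z^2\left[\frac5{12}+\frac{6+B_1}{2}-B_1+\frac{z^2}{12}\right]<0.
\]

\subsection{End of the proof}

By (\ref{bf2}) and (\ref{sbound}), $f_2^2$ and $s$ cannot vanish at finite $t$. The estimates just derived then show that a trajectory that starts in $\mathcal R$ stays there, and exists for every $t\geqslant0$. Integrating (\ref{sbound}), we find
\begin{equation}
\frac{s(0)}{1+5Ks(0)t}\leqslant s(t)\leqslant\frac{s(0)}{1+3Ks(0)t}.
\label{decay}
\end{equation}
By (\ref{region}), $f_0^2$, $f_2^2$, $\cG$, $\|Y\|^2$, $\|y\|^2$ and $\lambda$ vanish at least as fast as $1/t$, while $\xi$, $x$ and $1/x$ are bounded. This proves (a), the open set being the interior of $\mathcal R$.

For (b), take $y_{ia}=\sqrt s\,\delta_{ia}$. Then $\Delta=0$, and all the inequalities (\ref{region}) hold strictly if $s$ is large enough compared with the assigned couplings.

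For (c), let $W=V/s-(\varphi_a\varphi_a)^2/2$. Equations (\ref{bs}) and (\ref{VZ}) give
\[
\dot W=-4KsW+O(Ks\|\Delta\|)+O(s).
\]
By (\ref{decay}), $\int^\infty s\,\dd t=\infty$. Then (\ref{Dbound}) implies $\limsup\|\Delta\|=O(1/K)$, and the last equation implies $\limsup\|W\|=O(1/K)$. If $K$ is large enough, $V/s$ is eventually close to $(\varphi_a\varphi_a)^2/2$, hence positive definite.

For (d), keep the field content fixed and let the constants depend on it and on the loop order. The Feynman rules are polynomial in quantities that are bounded by (\ref{region}), and each extra loop brings one more power of $s$. The terms beyond one loop are therefore
\begin{center}
\begin{tabular}{c|cccc}
beta function of & $f_2^{-2},\ f_0^{-2},\ \cG^{-1}$ & $Y,\ y$ & $V$ & $Z$\\ \hline
correction & $O(s)$ & $O(s^{5/2})$ & $O(s^3)$ & $O(s^2)$
\end{tabular}
\end{center}
On the faces $x=z^{\pm1}$, the one-loop inward derivative is at least a positive constant times $f_2^2$, and the correction is $O(sf_2^2)$. On each of the other faces, the inward derivative of the bounded ratio is at least a positive constant times $s$, and the correction is $O(s^2)$. The bounds (\ref{sbound}) hold with a margin of order $s^2$, and their correction is $O(s^3)$.

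So there exists $\bar s>0$ such that the part of $\mathcal R$ with $s\leqslant\bar s$ is invariant and (\ref{decay}) holds there. The limits used for (c) are unchanged, because $s\to0$. The choice made for (b) is compatible with $s<\bar s$ if the assigned couplings are small enough. This concludes the proof of theorem~\ref{general}.\hfill$\square$

\medskip
The same argument, applied to $f_2^2$ and an interval of $x$ around $x_*$, shows that the asymptotic freedom of the models of section~\ref{pure} also persists at every loop order.

\section{The standard model}
\label{SM}

In the standard model the construction can be made explicit. We let $\Psi$ have the gauge quantum numbers of the Higgs doublet $H$. There is then a single new vertex, $-y\bar\Psi_LH\Xi_R+{\rm h.c.}$, and the fields $\Omega$ are not needed. Lemma~\ref{closure} holds with the same proof. Without trying to minimize the numbers, we take
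\begin{equation}
K=60,\qquad n=840,\qquad K''=1600.
\label{numbers}
\end{equation}
The standard model has $N_v=12$, $N_w=45$ and $N_s=4$. Hence $B=132+1/60$, $c=835/6$ and
\[
\frac{\dd g'^{-2}}{\dd t}=\frac{4K-41}{3}=\frac{199}{3},\qquad \frac{\dd g^{-2}}{\dd t}=\frac{4K+19}{3}=\frac{259}{3},\qquad \frac{\dd g_3^{-2}}{\dd t}=14,
\]
where $g'$, $g$ and $g_3$ are the couplings of $U(1)$, $SU(2)$ and $SU(3)$.

Let $u=|y|^2$ and $V=\lambda|H|^4$. Now $Z$ is a number, and $\Tr Z^2$ stands for $4Z^2$. In terms of the matrices $h_f=Y_fY_f^\dagger$ of the quarks and charged leptons, define
\[
q=\Tr(h_u+h_d+h_e),\qquad X=\Tr(3h_u^2+3h_d^2+h_e^2),\qquad \gamma=\Tr(3h_u+3h_d+h_e)-60u.
\]
Equations (\ref{bY})--(\ref{bZ}) give
\begin{align}
\dot u&=u\left[3u+2\gamma-\tfrac92g^2-\tfrac32g'^2+\tfrac{15}4f_2^2\right],\label{smu}\\
\dot q&\leqslant q\left[3q+2\gamma-\tfrac92g^2-\tfrac56g'^2+\tfrac{15}4f_2^2\right],\label{smq}\\
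u\frac{\dd}{\dd t}\frac\lambda u&=24\lambda^2+120u^2-2X+\tfrac38(3g^4+2g^2g'^2+g'^4)+\tfrac12\xi^2(5f_2^4+f_0^4Z^2)\notag\\
&\quad+\lambda\left[2\gamma-3u-\tfrac92g^2-\tfrac32g'^2+\tfrac54f_2^2+f_0^2Z^2\right],\label{sml}\\
\dot Z&=Z\left[12\lambda+2\gamma-\tfrac92g^2-\tfrac32g'^2+\tfrac16f_0^2(Z-1)(Z+3)\right]-\frac{5f_2^2}{3x}(Z-1).\label{smZ}
\end{align}
In (\ref{smq}) we have used $\Tr(h_u-h_d)^2+\Tr h_e^2\leqslant q^2$, dropped the negative QCD term and kept the smallest of the hypercharge coefficients $17/6$, $5/6$ and $15/2$.

\begin{theorem}
\label{smthm}
With the field content (\ref{numbers}), the region
\begin{equation}
g'^2,g^2\leqslant2u,\quad g_3^2\leqslant10u,\quad q\leqslant\frac u2,\quad -u\leqslant\lambda\leqslant2u,\quad 0<f_0^2,f_2^2\leqslant u,\quad |Z|\leqslant2
\label{smregion}
\end{equation}
is invariant under the one-loop flow. All its trajectories are totally asymptotically free, and $\lambda$ is eventually positive.
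\end{theorem}

\begin{proof}
In the region we have $-120u\leqslant2\gamma\leqslant-117u$. Then (\ref{smu}) gives
\[
-129u^2\leqslant\dot u\leqslant-110u^2.
\]
When the corresponding upper bounds are saturated, the logarithmic derivatives, in units of $u$, are at most
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll@{\qquad\qquad}ll}
$g'^2/u$: & $129-398/3$ & $f_2^2/u$: & $129-B$\\
$g^2/u$: & $129-518/3$ & $f_0^2/u$: & $129+5/3+5+4/3-c$\\
$g_3^2/u$: & $129-140$ & $|Z|$: & $24-117+5/6$\\
$q/u$: & $3/2-3+4/3$ & &
\end{tabular}
\end{center}
All these numbers are negative. In the entry for $|Z|$ we have dropped the last term of (\ref{smZ}), which points inwards at $Z=\pm2$.

At $\lambda=2u$ the gauge terms of (\ref{sml}) have a nonpositive sum. Since $\xi^2\leqslant1/4$, the rest is at most
\[
\left[96+120+\tfrac98+2\left(-117-3+\tfrac54+4\right)\right]u^2=-\tfrac{99}{8}u^2.
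\]
For $-u\leqslant\lambda\leqslant0$ the square bracket of (\ref{sml}) is negative and $X\leqslant3q^2$, so the right-hand side is at least $(120-3/2)u^2$.

Finally, the bracket of (\ref{bx}) is positive for $0\leqslant x\leqslant1/2$ and negative for $x\geqslant2$, so $x$ and $1/x$ stay bounded. We conclude that the region is invariant and that $u$ decreases like $1/t$. Since $\int^\infty u\,\dd t=\infty$, the coupling $\lambda$ becomes positive and remains so.
\end{proof}

The measured couplings, extrapolated to the Planck scale, are \cite{buttazzo}
\[
g'^2\simeq0.23,\qquad g^2\simeq0.26,\qquad g_3^2\simeq0.24,\qquad q\simeq0.15,\qquad \lambda\simeq-0.01.
\]
Give the new fakeons masses of that order and match at leading order. With $u=0.4$, small $f_0$, $f_2$ and $-1/2<\xi<1/6$, these values lie inside (\ref{smregion}). The loop factor of the new vertex is $Ku/(4\pi)^2\simeq0.15$ at the matching scale and decreases above it. This is a one-loop statement: we have not evaluated the threshold and two-loop corrections at these values.

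\section{Fakeons with ordinary statistics}
\label{ordinary}

The one-loop coefficient $b$ does not depend on the overall signs of the kinetic terms. Thus, as long as we use scalars and spinors with standard kinetic operators, a $U(1)$ factor with charged matter can be asymptotically free only if some statistics are reversed. For $f_0$ there is another option. If the kinetic form of the scalars is indefinite, $Z$ can have complex eigenvalues and $\Tr Z^2$ can be negative. No symmetry protects such values, so we must solve the equations of the nonminimal and quartic couplings as well.

Let $\varphi_+$ be a vector of $3k$ commuting complex scalars, $\varphi_-=\varphi_+^*$ and
\begin{equation}
\mathcal L=\frac12\sum_{i=\pm}\left[(\nabla\varphi_i)^2-(m_i^2+\xi_iR)\varphi_i^2\right]-\frac14\sum_{i,j=\pm}\lambda_{ij}\varphi_i^2\varphi_j^2.
\label{Lc}
\end{equation}
The matrix $\lambda_{ij}$ is symmetric, and complex conjugation exchanges the labels $\pm$ of the parameters, so $\mathcal L$ is real. We take ${\rm Re}\,m_i^2>0$. We also add $10k$ minimally coupled real scalars and $14k$ Dirac fermions, which are massive and interact only with gravity. All these fields have ordinary statistics and are quantized as fakeons, so (C) applies.

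The Feynman rules of (\ref{Lc}) are those of an $O(3k)\times O(3k)$ model at complex values of the parameters. Since the counterterms are polynomial in those parameters, the model is closed under renormalization and the equations of section~\ref{beta} hold. The other fields are protected as in lemma~\ref{closure}.

\begin{theorem}
For every sufficiently large $k$, the one-loop equations of this model have a totally asymptotically free solution.
\end{theorem}

\begin{proof}
We have $B=133/10+5k/3$. Set $L_{ij}=3k\lambda_{ij}/f_2^2$, $T_r=Z_+^r+Z_-^r$ and $\dd\tau=f_2^2\dd t$. Equations (\ref{bf2}), (\ref{bf0}), (\ref{bV}) and (\ref{bZ}) give
\begin{align*}
\frac1{3k}\frac{\dd x}{\dd\tau}&=\frac{x}{12}\left[\frac{20}3+x\left(\frac{10}3+T_2\right)\right]+O(1/k),\\
\frac1{3k}\frac{\dd L_{ij}}{\dd\tau}&=\frac59L_{ij}+\frac1{72}(Z_i-1)(Z_j-1)(5+x^2Z_iZ_j)+O(1/k),\\
\frac{\dd Z_i}{\dd\tau}&=2\sum_jL_{ij}Z_j+(Z_i-1)\left[\frac x6Z_i(Z_i+3)-\frac5{3x}\right]+O(1/k),
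\end{align*}
where the remainders are polynomials in $1/k$, $x$, $L$ and $Z$. By the implicit function theorem, it suffices to find a nondegenerate zero of the right-hand sides at $1/k=0$, with $x>0$.

The second line is linear in $L$ with coefficient $5/9$, so we can use it to eliminate $L$. Let $\sigma=Z_++Z_-$ and $p=Z_+Z_-$, which are regular coordinates where ${\rm Im}\,Z_+>0$. Then $T_1=\sigma$, $T_2=\sigma^2-2p$ and $T_3=\sigma^3-3\sigma p$. Using $Z_i^2=\sigma Z_i-p$, the third line becomes $x(Z_i-1)(E_1Z_i-E_2)/6$ and the first one is $xE_3/12$, where
\begin{gather*}
E_1=\sigma+3-\frac{3x}{10}(T_3-T_2),\qquad E_2=p+\frac3{2x}(T_2-T_1)+\frac{10}{x^2},\\
E_3=\frac{20}3+x\left(\frac{10}3+T_2\right).
\end{gather*}
These three real functions vanish at $(\sigma,p,x)=(0,5,1)$, that is, at $Z_\pm=\pm i\sqrt5$. There,
\[
\det\frac{\partial(E_1,E_2,E_3)}{\partial(\sigma,p,x)}=\det\begin{pmatrix}11/2&-3/5&-3\\-3/2&-2&-5\\0&-2&-20/3\end{pmatrix}=\frac{46}3\neq0.
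\]
So for large $k$ there is a solution with constant $x$, $L$ and $Z$, and $x$ close to 1. On it, $f_0^2$ and $\lambda_{ij}$ are proportional to $f_2^2\sim1/(Bt)$.
\end{proof}

This solution is less robust than the previous ones. The positive coefficient $5/9$ shows that the quartic couplings must be tuned to it, and the potential is indefinite. Its role is to show that asymptotic freedom of gravity does not by itself require reversed statistics.

\section{The strengthened correspondence principle}
\label{principle}

We can now extend the list of ref.~\cite{corr} to
\begin{center}
\begin{tabular}{c}
unitarity\\
locality\\
proper renormalizability\\
total asymptotic freedom
\end{tabular}
\end{center}
with the same side conditions: the fundamental symmetries, finitely many fields and parameters, and no massless fakeons. Our results say how the fourth requirement acts in four dimensions.

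\paragraph{Gravity}
The gravitational action, its quantization and its classical limit are unchanged. The uniqueness of the gravitational interactions is thus preserved. In the models of section~\ref{pure}, the ultraviolet limit of $f_0^2/f_2^2$ is also determined.

\paragraph{Fake matter}
The three original requirements allow fakeons in the matter sector. The fourth one demands them, at least among scalars, spinors and gauge fields, since $f_0^2$ grows when all the matter is physical. It also constrains their number, as the window $6\leqslant n\leqslant398$ shows.

\paragraph{Physical matter}
Without fakeons, total asymptotic freedom is a strong restriction already in flat space. For example, it excludes the gauge group of the standard model \cite{taf}. One might hope that it provides the constraint on the matter sector whose absence is stressed in ref.~\cite{corr}. Theorem~\ref{general} shows that it does not: once fakeons of either statistics are admitted, every anomaly-free gauge group and physical field content is compatible with it.

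\section{Conclusions}
\label{concl}

We have shown that the unitary, renormalizable theory of quantum gravity selected by the correspondence principle can be made totally asymptotically free, with no tachyons and no new physical particles. Six anticommuting complex scalar fakeons suffice for pure gravity. Finitely many fakeons suffice for any matter sector, including the standard model. These completions are closed under renormalization, and their ultraviolet behavior holds on open sets of couplings.

The results are perturbative. Unitarity holds order by order and relies on the published theorems on fakeons, with the accompanying violation of microcausality. Ref.~\cite{strumia} gives a recent critical analysis of that framework, in particular of the resonant production of a single fakeon. The fields (\ref{Lf}) cannot be produced singly, because of their flavor symmetries.

Asymptotic freedom is here a property of the running couplings. It does not settle the high-energy behavior of the on-shell graviton amplitudes, which coincide at tree level with those of Einstein gravity \cite{dona}. Nor have we addressed the hierarchies among the dimensionful parameters. Finally, the completions are not unique, and the smallest one for the standard model remains to be found.

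\begin{thebibliography}{99}
\small

\bibitem{corr} D. Anselmi, Fakeons, quantum gravity and the correspondence principle, arXiv:1911.10343.

\bibitem{stelle} K.S. Stelle, Renormalization of higher derivative quantum gravity, Phys. Rev. D 16 (1977) 953.

\bibitem{LWgrav} D. Anselmi, On the quantum field theory of the gravitational interactions, JHEP 06 (2017) 086, arXiv:1704.07728.

\bibitem{fakeons} D. Anselmi, Fakeons and Lee-Wick models, JHEP 02 (2018) 141, arXiv:1801.00915.

\bibitem{beta} E.S. Fradkin and A.A. Tseytlin, Nucl. Phys. B 201 (1982) 469; I.G. Avramidi and A.O. Barvinsky, Phys. Lett. B 159 (1985) 269.

\bibitem{agravity} A. Salvio and A. Strumia, Agravity, JHEP 06 (2014) 080, arXiv:1403.4226.

\bibitem{infinite} A. Salvio and A. Strumia, Agravity up to infinite energy, Eur. Phys. J. C 78 (2018) 124, arXiv:1705.03896.

\bibitem{piva} M. Piva, Massive higher-spin multiplets and asymptotic freedom in quantum gravity, arXiv:2110.09649.

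\bibitem{weyl} D. Buccio, F. Chicconi, L. Parente and O. Zanusso, The running of Weyl gauged gravity: asymptotic freedom, its obstruction, and a way out, arXiv:2610.40769.

\bibitem{physrun} D. Buccio, J.F. Donoghue, G. Menezes and R. Percacci, Physical running of couplings in quadratic gravity, Phys. Rev. Lett. 133 (2024) 021604, arXiv:2403.02397.

\bibitem{gaugedep} A. Salvio, A. Strumia and M. Vitti, Infra-red enhanced loops in quadratic gravity (2025); D. Buccio, G.P. de Brito and L. Parente, Gauge dependence of momentum running in higher-derivative gravity (2025).

\bibitem{taf} G.F. Giudice, G. Isidori, A. Salvio and A. Strumia, Softened gravity and the extension of the standard model up to infinite energy, JHEP 02 (2015) 137, arXiv:1412.2769.

\bibitem{PV} W. Pauli and F. Villars, Rev. Mod. Phys. 21 (1949) 434; G. Parisi and N. Sourlas, J. Physique Lett. 41 (1980) L403.

\bibitem{leclair} A. LeClair and M. Neubert, Semi-Lorentz invariance, unitarity, and critical exponents of symplectic fermion models, JHEP 10 (2007) 027, arXiv:0705.4657.

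\bibitem{azam} M. Azam, Divergence of the $1/N_f$ series expansion in QED, arXiv:hep-th/0410071.

\bibitem{physPV} D. Anselmi, Purely virtual particles versus Lee-Wick ghosts: physical Pauli-Villars fields, finite QED, and quantum gravity, Phys. Rev. D 105 (2022) 125017, arXiv:2202.10483.

\bibitem{brst} A.O. Barvinsky, D. Blas, M. Herrero-Valea, S.M. Sibiryakov and C.F. Steinwachs, Renormalization of gauge theories in the background-field approach, JHEP 07 (2018) 035, arXiv:1705.03480.

\bibitem{diagrammar} D. Anselmi, Diagrammar of physical and fake particles and spectral optical theorem, JHEP 11 (2021) 030, arXiv:2109.06889.

\bibitem{ABP} D. Anselmi, E. Bianchi and M. Piva, Predictions of quantum gravity in inflationary cosmology: effects of the Weyl-squared term, JHEP 07 (2020) 211, arXiv:2005.10293.

\bibitem{buttazzo} D. Buttazzo et al., Investigating the near-criticality of the Higgs boson, JHEP 12 (2013) 089, arXiv:1307.3536.

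\bibitem{strumia} A. Strumia, Quantum gravity despite ghosts?, arXiv:2612.45415.

\bibitem{dona} P. Don\`a, S. Giaccari, L. Modesto, L. Rachwa\l{} and Y. Zhu, Scattering amplitudes in super-renormalizable gravity, JHEP 08 (2015) 038, arXiv:1506.04589.

\end{thebibliography}

\end{document}
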